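\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[An absolute bound for divisibility in fibres]{An absolute bound for divisibility in the fibres of an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Let $\Es\to C$ be an elliptic surface with non-constant $j$-invariant over a number field $k$, let $\ell$ be a prime, and let $P$ be a section which is not geometrically divisible by $\ell$ modulo torsion. We show that all but finitely many fibres $\Es_t$ contain at most $cB$ points $Q$ with $[k(Q):k]\leq B$ and $\ell^aQ=P_t$ for some $a\geq1$. The constant $c$ is absolute, and the linear growth in $B$ is optimal. The proof extends the linear gonality bound for modular curves to the curves of division points of an arbitrary section.
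\end{abstract}

\maketitle

\section{Introduction}

A section of an elliptic surface may become divisible when it is specialized, and it is natural to ask how divisible it can become. Let $\Es\to C$ be an elliptic surface over a number field $k$, with non-constant $j$-invariant, and let $\sigma_t:P\mapsto P_t$ be the specialization map from the group $\Es(C)$ of $k$-rational sections to a smooth fibre $\Es_t$. Silverman proved that $\sigma_t$ is injective outside a set of bounded height \cite{Si1}, and that over $\PP^1_\QQ$ its cokernel is torsion-free for infinitely many $t$ \cite{Si3}. Ingram obtained a result valid on every smooth fibre. For a section $P$, a prime $\ell$ and an integer $B\geq1$, put
\[\Qs_\ell(t,B)=\big\{Q\in\Es_t(\overline k):[k(Q):k]\leq B\text{ and }\ell^aQ=P_t\text{ for some }a\geq1\big\}.\]
We regard $Q$ as a point of $\Es$, so that $k(t)\subseteq k(Q)$. The two degree bounds of \cite{In} are covered by taking $B=B_1B_2$.

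\begin{thm}[Ingram \cite{In}]
There is a number $M=M(\Es,P,\ell,B)$ such that $\#\Qs_\ell(t,B)\leq M$ for every smooth fibre $\Es_t$.
\end{thm}

Ingram also remarks that, under further hypotheses on $\ell$ and $P$, one has $a<\log_2B+5$ for all but finitely many $t\in C(k)$. This allows a count of order $B^{2\log_2\ell}$. His theorem can now be deduced from the uniform open image theorem of Cadoret and Tamagawa \cite{CT}, and Ellenberg, Hall and Kowalski \cite{EHK} have given quantitative results for any family of covers whose Schreier graphs expand. In both cases the constants depend on the family. Lower bounds for canonical heights, such as those of \cite{HS} or, over function fields, \cite{LY}, limit the divisibility of a point only in terms of its height.

Our main result gives the true order of growth in $B$, with a constant that depends on none of $k$, $\Es$, $P$ and $\ell$. If $P$ has infinite order, let $m(P)$ be the largest integer $m$ such that, over $\overline k$, the section $P$ is an $m$th multiple up to torsion. Put $m(P)=1$ if $P$ is torsion.

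\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $k$, $\Es$, $P$, $\ell$ and $B$ be as above, and let $v=\operatorname{ord}_\ell m(P)$. Then
\[\#\Qs_\ell(t,B)\leq c\,(v+1)B\]
for all but finitely many $t\in C(\overline k)$.
\end{theorem}

Each set $\Qs_\ell(t,B)$ is finite, by Northcott's theorem, so this contains Ingram's result. Apart from the value of $c$, the bound is best possible. Indeed, take $C=\PP^1$, $B=\ell^{2b}$ with $b\geq1$, and $P=\ell^vP'$ with $P'$ of infinite order and $m(P')=1$. For almost all $t\in\PP^1(k)$, the solutions of $\ell^bQ=\ell^iP'_t$ with $0\leq i\leq v$ are $(v+1)B$ distinct elements of $\Qs_\ell(t,B)$.

For large primes there is no new divisibility at all. The next statement applies to all sections at once, and has no hypothesis on the poles of $j$ (compare the special primes of \cite{In}).

\begin{theorem}\label{sat}
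Suppose that $\ell\geq80\sqrt B$, or that $B=1$ and $\ell\geq13$. Then, for all but finitely many $t$, every $Q\in\Es_t(\overline k)$ with $[k(Q):k]\leq B$ and $\ell Q\in\sigma_t(\Es(C))$ lies in $\sigma_t(\Es(C))$.
\end{theorem}

We can also divide by several primes together. To treat all primes we need Vojta's inequality \cite{Vo}, in the following form.
\begin{itemize}
\item[(V)] Let $\mathcal X$ be a smooth projective variety over a number field, $A$ an ample divisor, and $\epsilon>0$. For points $x$ of bounded degree outside some proper closed subset, $h_{K_{\mathcal X}}(x)\leq(1+\epsilon)\operatorname{disc}(x)+\epsilon h_A(x)+O(1)$, where $\operatorname{disc}(x)$ is the normalized logarithmic discriminant of the field of $x$.
\end{itemize}
Proofs of Vojta's conjecture were announced in December 2026 by Alp\"oge and a collaborator, and by OpenAI \cite[Theorem A]{OAI}. We treat (V) as a hypothesis, and use it only for the last sentence of the next theorem.

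\begin{theorem}\label{all}
Let $P$ have infinite order, let $\Sigma$ be a finite set of primes, and let $\epsilon>0$. For all but finitely many $t$, the number of $Q\in\Es_t(\overline k)$ with $[k(Q):k]\leq B$ and $nQ=P_t$, for some $n\geq1$ composed of primes in $\Sigma$, is at most
\[c(\epsilon)\,m(P)^\epsilon B^{3/2+\epsilon},\]
where $c(\epsilon)$ depends only on $\epsilon$. Under \textup{(V)}, one may take $\Sigma$ to be the set of all primes.
\end{theorem}

The points with $n\leq\sqrt B$ show that the exponent $3/2$ cannot be lowered.

These results come from a statement about complex curves. Let $\Gamma_n$ be the curve of points $Q$ on smooth fibres with $nQ=P_t$. For a geometric component $X$ of $\Gamma_n$, write $d(X)$ for its degree over $C$ and $\gon(X)$ for its gonality. Let $\tau(n)$ be the number of divisors of $n$.

\begin{theorem}\label{gon}
Let $\Es\to C$ be a complex elliptic surface with non-constant $j$-invariant, and let $P$ be a section.
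\begin{enumerate}
\item[(a)] For every $n$, we have $\sum_{X\subseteq\Gamma_n}d(X)/\gon(X)\leq2^{10}\tau(n)$.
\item[(b)] If $n$ is a prime power, then the components of $\Gamma_n$ of gonality at most $\gamma$ have total degree at most $c'\gamma$, where $c'$ is an absolute constant.
\end{enumerate}
\end{theorem}

This is an analogue of the bound of Zograf \cite{Zo} and Abramovich \cite{Ab} for modular curves. Their bound does not apply directly, since $\Gamma_n$ need not cover any modular curve of level greater than one.

\begin{remark}
We have not proved (b) for a single component when $n$ is arbitrary, nor removed the $\epsilon$ from Theorem~\ref{all}. The finite sets of excluded fibres depend on all of the data, and our proofs do not determine them.
\end{remark}

\section{Notation and outline of the argument}\label{outline}

Implied constants are absolute unless we say otherwise, and $\EE$ denotes an average. Hilbert spaces are finite-dimensional. For a vector $w$, the operator $x\mapsto\langle x,w\rangle w$ is written $ww^*$. Matrices carry the Hilbert--Schmidt norm unless the operator norm is indicated.

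Embed $\overline k$ in $\CC$, and let $E$ be the generic fibre of $\Es$ over $K=\CC(C)$. The group $E(K)=E(\overline k(C))$ is finitely generated. Let $C^\circ\subseteq C$ be the locus of smooth fibres, so that $\Gamma_n\to C^\circ$ is an \'etale torsor under $\Es[n]$. Let $\delta_n(\gamma)$ be the total degree of the components of $\Gamma_n$ of gonality at most $\gamma$. Recall that $\gon(X')\leq\gon(X)$ whenever $X$ covers $X'$.

Put $J=\deg j$. Pulling back hyperbolic area by the local period maps gives a measure $\mu$ on $C^\circ$, of mass $\pi J/3$, and on each of its covers. The energy $\Ds(F)=\int|\nabla F|^2d\mu$ of a vector-valued function depends only on the conformal structure.

Given $N\geq3$, put $S=\SL_2(\ZZ/N\ZZ)$, and let $Y\to C^\circ$ be the principal $S$-bundle of bases of $\Es_t[N]$ with Weil pairing $e^{2\pi i/N}$. It maps to the modular curve $Y(N)$ with degree $2J$. If $H\subseteq S$ is the monodromy group, then $Y$ has $I=[S:H]\leq2J$ components. For $q\mid N$, put $V_q=(\ZZ/q\ZZ)^2$, and let $V_q^*$ be the set of its characters of exact order $q$. The group $S$ acts transitively on $V_q^*$, with stabilizers $S_\xi$. We set
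\[\theta_q=\#(H\backslash V_q^*)/I\leq1.\]

We use four results from the literature.
\begin{itemize}
\item[(F)] A geometrically irreducible curve over a number field, of gonality greater than $2B$, has finitely many points of degree at most $B$ (Faltings and Frey; see \cite[Proposition 2]{Fr}).
\item[(A)] A modular curve has gonality at least $7/800$ times its degree over the $j$-line \cite{Ab}. In particular, $\gon(X_1(n))\geq n^2/400$.
\item[(S)] If $T$ is a function in the Sobolev space $H^1(Y(N))$, with mean $\overline T$, then $\int|T-\overline T|^2d\mu\leq\frac{16}3\Ds(T)$ (Selberg \cite{Sel}).
\item[(AY)] The map $A\mapsto(A^*A)^{1/2}$ on matrices is $\sqrt2$-Lipschitz \cite{AY}.
\end{itemize}

The plan is as follows. A component of small gonality carries many functions of small energy. We expand these in Fourier series along the fibres of $\Gamma_n\to C^\circ$. The section $P$ affects only the phases of the Fourier coefficients, so after discarding the phases we may apply (S). This bounds the contribution of the characters of each order $q\mid n$, and proves Theorem~\ref{gon}(a) in Section~\ref{spectral}. For Theorem~\ref{main} we must remove the factor $\tau(n)$. In Section~\ref{groups} we show that a function made of characters of large order is either concentrated on a few points, or is moved by a deep congruence subgroup in a way that no translation can undo. In both cases its contribution is small enough to be summed over $q$, which we do in Section~\ref{mainproof}. The remaining theorems are proved in Section~\ref{others}.

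Several ideas are borrowed. That small gonality forces many small eigenvalues goes back to Korevaar \cite{Ko}, and our test functions are the balanced maps of Bourguignon, Li and Yau \cite{BLY}. Lindenstrauss and Varj\'u \cite{LV} used absolute values of Fourier coefficients to compare an affine random walk over $\FF_p$ with its linear part. Section~\ref{groups} uses the multiplicity argument of Sarnak and Xue \cite{SX}, a Fourier form of the linearity test of \cite{BLR}, and a cocycle computation of Tate as adapted in \cite{In}.

\section{Test functions and the spectral gap}\label{spectral}

\begin{lemma}\label{test}
Let $X$ be a component of $\Gamma_n$, and let $\nu\geq0$ be an integer. There is a smooth map $\Pi$ from $X$ to a Hilbert space with
\[|\Pi|=1,\qquad\Ds(\Pi)=4\pi\nu\gon(X),\qquad\Big\|\int_X\Pi\,\Pi^*d\mu\Big\|_{\mathrm{op}}\leq\frac{\mu(X)}{\nu+1}.\]
\end{lemma}

\begin{proof}
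For $\nu=0$ take a constant. Otherwise, compose a function of minimal degree with the rational normal curve. This gives a map $f:X\to\PP^\nu$ of degree $\nu\gon(X)$ such that hyperplanes have $f_*\mu$-measure zero. By compactness, there is an $\epsilon>0$ such that the $\epsilon$-neighbourhood of any hyperplane has at most $1/(2\nu+2)$ of the mass.

If $g\in\SL_{\nu+1}(\CC)$ has operator norm $e^\lambda$, then $|gx|/|x|$ is at least $e^{-\nu\lambda}$ everywhere, and at least $\epsilon e^\lambda$ outside one such neighbourhood. The mean of $\log(|gf|/|f|)$ is therefore at least $\lambda/2+\log\epsilon$, and so it attains a minimum at some $g$. Replace $f$ by $gf$, and let $\Pi(x)$ be the orthogonal projection onto the line $f(x)$, viewed as a unit vector in the Hilbert space of matrices. Differentiating at the minimum shows that $\int\Pi\,d\mu$ is the scalar $\mu(X)/(\nu+1)$. Hence, for any matrix $M$,
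\[\int|\langle\Pi,M\rangle|^2d\mu\leq\int\tr(M^*M\Pi)\,d\mu=\frac{\mu(X)}{\nu+1}\|M\|^2.\]
Finally, the energy of a holomorphic map is twice its area, and a line in $\PP^\nu$ has area $2\pi$ in the metric induced from the space of matrices.
\end{proof}

Let $q\mid N$, and let $F:\Gamma_q\to\Hs$ take values in a Hilbert space. A point $y\in Y$ above $t$ identifies the restriction of $F$ to the fibre over $t$ with a function $F_y:V_q\to\Hs$, well defined up to translation. Locally we choose the origin continuously. We use the counting norm on $V_q$ and the unitary Fourier transform. A function on $V_q$ is \emph{primitive} if its transform is supported on $V_q^*$, and $F$ is primitive if every $F_y$ is.

For a vector $w$ in a unitary representation $\Ks$ of $S$, and $\xi\in V_q^*$, put
\[\omega(w,\xi)=\big\|\EE_{g\in S_\xi}(gw)(gw)^*\big\|_{\mathrm{op}}.\]

\begin{lemma}\label{level}
Let $F:\Gamma_q\to\Hs$ be primitive, with $\int FF^*d\mu\leq1$ as an operator. Let $\Xi:Y\to\Ks$ be bounded, measurable and $S$-equivariant, with $\EE_{\xi\in V_q^*}\omega(\Xi(y),\xi)\leq\theta$ for all $y$. If $F_y\otimes\Xi(y)$ is bounded and locally Lipschitz, then
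\[\int_{C^\circ}\|F_y\otimes\Xi(y)\|^2d\mu\leq2J\theta+\frac{32}3\int_{C^\circ}\big\|\nabla\big(F_y\otimes\Xi(y)\big)\big\|^2d\mu.\]
\end{lemma}

\begin{proof}
Both integrands depend only on the image of $y$ in $C^\circ$. Call the integrals $m$ and $e$, and assume that $e$ is finite. Fix $\xi\in V_q^*$, and put
\[s(y)=\widehat{F_y}(\xi)\otimes\Xi(y),\qquad\omega(y)=\omega(\Xi(y),\xi).\]
A change of origin multiplies $s$ by a root of unity. In this proof we integrate over $Y$ and $Y(N)$ with respect to $\mu/\#S_\xi$, and write $\alpha$ for the resulting mass of $Y(N)$. Parseval's identity and the transitivity of $S$ on $V_q^*$ give
\[\int_Y|s|^2=m,\quad\int_Y|\nabla s|^2=e,\quad\int_Y\widehat{F_y}(\xi)\widehat{F_y}(\xi)^*\leq1,\quad\int_Y\omega\leq2J\theta\alpha.\]
The functions $\widehat{F_y}(\xi)\widehat{F_y}(\xi)^*$ and $\omega$ are $S_\xi$-invariant, and $s=0$ where $\omega=0$. Omitting that set and averaging over $S_\xi$, we find
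\begin{equation}\label{weight}
\int_Y\omega^{-1}ss^*=\int_Y\widehat{F_y}(\xi)\widehat{F_y}(\xi)^*\otimes\omega^{-1}\EE_{g\in S_\xi}(g\Xi)(g\Xi)^*\leq1.
\end{equation}

Outside a finite set, each $b\in Y(N)$ has $2J$ preimages $y$. Let $A(b)$ be the matrix with rows $s(y)^*$, and put
\[T(b)=(A^*A)^{1/2}=\Big(\sum_{y\mapsto b}s(y)s(y)^*\Big)^{1/2}.\]
This is a bounded single-valued function with $\int\|T\|^2=m$. By (AY), it is locally Lipschitz off the finite set and $\int\|\nabla T\|^2\leq2e$. Points have capacity zero, so (S) applies, and gives
\[m\leq\alpha\|\overline T\|^2+\tfrac{32}3e.\]
In the polar decomposition $A=WT$, the rows of $W$ have norm at most $1$. Thus $\tr(T\overline T)=\tr(A\overline TW^*)\leq\sum_{y\mapsto b}|\overline Ts(y)|$. Integrating and using \eqref{weight},
\[\alpha\|\overline T\|^2\leq\int_Y|\overline Ts|\leq\Big(\int_Y\omega\Big)^{1/2}\Big(\int_Y\omega^{-1}|\overline Ts|^2\Big)^{1/2}\leq(2J\theta\alpha)^{1/2}\|\overline T\|.\]
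Hence $\alpha\|\overline T\|^2\leq2J\theta$, as required.
\end{proof}

Suppose that $n\mid N$, and let $U:\Gamma_n\to\Hs$ be smooth and bounded, with $\int UU^*d\mu\leq1$. Grouping characters by their orders gives a decomposition
\begin{equation}\label{decomp}
U=\sum_{q\mid n}U_q,\qquad U_q=\frac qn\,F_q\circ[n/q],
\end{equation}
with $F_q$ primitive on $\Gamma_q$. It is orthogonal on each fibre and commutes with differentiation, and the factor $q/n$ makes $F_q\mapsto U_q$ an isometry. So $\int F_qF_q^*d\mu\leq1$ and $\Ds(U)=\sum_q\Ds(U_q)$.

Apply Lemma~\ref{level} to $F_q$, taking $\Xi(y)$ to be the basis vector of $\CC[S/H]$ which labels the component of $Y$ containing $y$. This map is locally constant, and $\omega(\Xi(y),\xi)$ is the reciprocal of the size of the $S_\xi$-orbit of that component. Its average is $\#(S_\xi\backslash S/H)/I=\theta_q$, so
\begin{equation}\label{plain}
\int|U_q|^2d\mu\leq2J\theta_q+\tfrac{32}3\Ds(U_q).
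\end{equation}

\begin{proof}[Proof of Theorem~\ref{gon}(a)]
For each component $X$, take $\Pi_X$ from Lemma~\ref{test} with $\nu_X=\lfloor Jd(X)/(256\gon(X))\rfloor$. Let $U$ equal $((\nu_X+1)/\mu(X))^{1/2}\Pi_X$ on $X$, using mutually orthogonal target spaces. Then $\int UU^*d\mu\leq1$ and $\int|U|^2d\mu=\sum(\nu_X+1)$. Since $\mu(X)=\pi Jd(X)/3$,
\[\frac{32}3\Ds(U)=\sum_X(\nu_X+1)\frac{128\,\nu_X\gon(X)}{Jd(X)}\leq\frac12\sum_X(\nu_X+1).\]
Summing \eqref{plain} gives $\sum(\nu_X+1)\leq4J\sum_{q\mid n}\theta_q$, and therefore
\begin{equation}\label{sum}
\sum_{X\subseteq\Gamma_n}\frac{d(X)}{\gon(X)}\leq2^{10}\sum_{q\mid n}\theta_q\leq2^{10}\tau(n).
\end{equation}
This holds for any multiple $N\geq3$ of $n$.
\end{proof}

\section{Congruence subgroups and translations}\label{groups}

In this section $N$, $q$ and $r$ are powers of $\ell$. Let $S(r)$ be the principal congruence subgroup of level $r$ in $\SL_2(\ZZ_\ell)$, and put
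\[u^+(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad u^-(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.\]

\begin{lemma}\label{mix}
\textup{(i)} Let $r\mid q$, and let $\Ks$ be a unitary representation of $\SL_2(\ZZ/q\ZZ)$ in which $S(r)$ fixes no non-zero vector. Then $\EE_{\xi\in V_q^*}\omega(w,\xi)\ll r^{-1/6}|w|^2$ for all $w\in\Ks$.

\textup{(ii)} We have $\theta_q\ll I^{-1/6}$ for all $q\mid N$.
\end{lemma}

\begin{proof}
The level of an irreducible representation $\rho$ is the least $e$ for which $S(e)$ acts trivially. If $e>1$, then $\rho(u^+(1))$ has a primitive $e$th root of unity as an eigenvalue, because the conjugates of $u^+(e/\ell)$ generate $S(e/\ell)/S(e)$. Conjugating by diagonal matrices gives one eigenvalue for each square in $(\ZZ/e\ZZ)^\times$. Hence $\dim\rho\geq e/8$.

Let $f_\rho$ be the dimension of the space fixed by $u^+(1)$. The sum of $f_\rho^2$ over the $\rho$ of level dividing $e$ is the number of orbits of $u^+(1)$ on primitive vectors modulo $e$, which is at most $\sum_{x\bmod e}\gcd(x,e)\leq e\tau(e)$.

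In the group algebra of $\SL_2(\ZZ/q\ZZ)$, put $\Lambda_0=\EE_\xi\EE_{g\in S_\xi}g$. Modulo $q$, the groups $S_\xi$ are the conjugates of $\langle u^+(1)\rangle$. So $\Lambda_0$ is central, and acts on $\rho$ by $f_\rho/\dim\rho$. In the regular representation,
\begin{equation}\label{six}
\tr\Lambda_0^6=\sum_\rho f_\rho^6(\dim\rho)^{-4}\leq\sum_{e\mid q}(e\tau(e))^3(8/e)^4\ll1.
\end{equation}

For (i), note that $\omega(w,\xi)$ is the largest squared norm of a projection of $w$ onto an eigenspace of $S_\xi$. Thus $\EE_\xi\omega(w,\xi)=\langle\Lambda w,w\rangle$, where $\Lambda=\EE_\xi\EE_{g\in S_\xi}\chi_\xi(g)g$ for suitable characters $\chi_\xi$. The element $\Lambda$ is positive semidefinite, and its coefficients are dominated by those of $\Lambda_0$. Hence
\[(\dim\rho)\|\rho(\Lambda)\|_{\mathrm{op}}^6\leq\tr\Lambda^6\leq\tr\Lambda_0^6\ll1.\]
Every constituent of $\Ks$ has level greater than $r$, so (i) follows.

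For (ii), we have $\theta_q\leq\theta_N$, so take $q=N$. Then $I\theta_N$ is the trace of $\Lambda_0$ on $\CC[S/H]$, an $I$-dimensional subrepresentation of the regular representation. By \eqref{six} and H\"older's inequality, this trace is $O(I^{5/6})$.
\end{proof}

For $r\geq4$, put $\alpha=1+r$ and $z=\operatorname{diag}(\alpha,\alpha^{-1})$. The group $S(r)$ is the product of its lower unipotent, diagonal and upper unipotent subgroups, so it is topologically generated by $z$ and $u^\pm(r)$. Let $L=(\QQ_\ell/\ZZ_\ell)^2$.

\begin{lemma}\label{cocycle}
For $r\geq4$, every continuous cocycle $S(r)\to L$ is cohomologous to a cocycle $\chi$ such that $\chi(z)=0$, $r^3\chi=0$, and $\chi(u^\pm(s))=0$ for $s\in r^4\ZZ_\ell$.
\end{lemma}

\begin{proof}
As $z-1$ is surjective on $L$, we may arrange that $\chi(z)=0$. Let $u=u^\pm(s)$ with $s\in r\ZZ_\ell$. The relation $z^{\pm1}uz^{\mp1}=u^{\alpha^2}$ gives
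\[\big(1+u+\cdots+u^{\alpha^2-1}-z^{\pm1}\big)\chi(u)=0.\]
This matrix is triangular, and its determinant $(\alpha^2-\alpha)(\alpha^2-\alpha^{-1})$ divides $r^3$ in $\ZZ_\ell$. So $r^3\chi$ vanishes on a set of topological generators, and hence everywhere. Finally, $\chi(u^{r^3})=\big(r^3+\binom{r^3}2(u-1)\big)\chi(u)=0$.
\end{proof}

In the rest of this section and in the next, we take $N$ to be so large a power of $\ell$ that $I$ is the index of the $\ell$-adic monodromy group $H_\ell\subseteq\SL_2(\ZZ_\ell)$. The next lemma is a quantitative form of the Kummer theory in \cite{In}.

\begin{lemma}\label{kummer}
Let $P$ have infinite order, let $v=\operatorname{ord}_\ell m(P)$, and let $r=\ell^{2+\lfloor\log_\ell I\rfloor}$. Every component of $\Gamma_{\ell^a}$ has degree at least $\ell^{2a}/(\ell^vr^8)^2$.
\end{lemma}

\begin{proof}
Each of the three factors of $S(\ell^2)$ is isomorphic to $\ZZ_\ell$ and meets $H_\ell$ with index at most $I$. Hence $S(r)\subseteq H_\ell$. The $\ell$-part of $[H_\ell:S(r)]$ divides $r^3$, so Lemma~\ref{cocycle} and corestriction show that $r^6$ kills $H^1(H_\ell,L)$.

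The monodromy group of the tower $(\Gamma_{\ell^a})_a$ is an extension of $H_\ell$ by a closed group of translations $W\subseteq\ZZ_\ell^2$. Suppose that $W\subseteq\ell^b\ZZ_\ell^2$, and let $\ell^bQ=P$ in $E(\overline K)$. Then $g\mapsto gQ-Q$ is a cocycle on $H_\ell$ with values in $E[\ell^\infty]\cong L$. So $r^6Q$ differs from a point of $E(K)$ by torsion, and $\ell^b$ divides $\ell^vr^6$.

It follows that $W$ contains $\ell^vr^6$ times a primitive vector. Applying $u^\pm(r)-1$ shows that $W\supseteq\ell^vr^8\ZZ_\ell^2$, which proves the lemma.
\end{proof}

We come to the dichotomy described in Section~\ref{outline}.

\begin{lemma}\label{key}
Let $r\geq4$ divide $q$, and let $\Hs$ be a Hilbert space. There are a unitary representation $\Ks$ of $\SL_2(\ZZ/q\ZZ)$ in which $S(r)$ fixes no non-zero vector, and a map $\Psi$ from the primitive functions $V_q\to\Hs$ to $\Ks$, with the following properties.
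\begin{enumerate}
\item[(i)] $\Psi$ is equivariant, invariant under translations and $O(1)$-Lipschitz, and $\Psi(0)=0$.
\item[(ii)] For each primitive $F$ there is a set $Z\subseteq V_q$ with $\#Z\leq r^{14}$ and
\[\sum_{x\notin Z}|F(x)|^2\ll|\Psi(F)|^2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector $w$ in any Hilbert space, put $\beta(w)=w\otimes\overline w/|w|$, with $\beta(0)=0$. Expanding the squares shows that
\begin{equation}\label{beta}
\min_{|\lambda|=1}|w-\lambda w'|\leq|\beta(w)-\beta(w')|\leq\sqrt2\,|w-w'|.
\end{equation}
Identify $V_q$ with its dual by the determinant pairing. Then $V_q^*$ is a union of at most $r^2$ cosets $R$ of $rV_q$, each of which is an orbit of $S(r)$.

For $\phi:R\to\Hs$, the vector $\beta(\phi)$ has coordinates $\phi(\xi)\otimes\overline{\phi(\xi')}/\|\phi\|$. For $\zeta\in rV_q$, let $w_\zeta$ be the block formed by the coordinates with $\xi-\xi'=\zeta$. Define
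\[\Phi_1(\phi)=\big(\beta(\phi(\xi))\big)_{\xi\in R},\qquad\Phi_2(\phi)=\big(\beta(w_\zeta)\big)_{\zeta\in rV_q}.\]
Let $\Phi(F)$ be the direct sum over $R$ of $\Phi_1(\widehat F|_R)\oplus\Phi_2(\widehat F|_R)$. This map is $O(1)$-Lipschitz, by \eqref{beta}. It is equivariant for the action of $\SL_2(\ZZ/q\ZZ)$ which permutes the indices. Translating $F$ multiplies each $\phi(\xi)$ and each $w_\zeta$ by a root of unity, and so does not change $\Phi(F)$. Let $\Ks$ be the orthogonal complement of the $S(r)$-fixed vectors, and let $\Psi(F)$ be the projection of $\Phi(F)$ to $\Ks$. Then (i) holds.

To prove (ii), fix $R$ with $\phi=\widehat F|_R\neq0$. Let $F_R$ be the part of $F$ with spectrum in $R$, and let $\epsilon\|\phi\|$ be the norm of the summand of $\Psi(F)$ indexed by $R$. We claim that $F_R$ has norm $O(\epsilon\|\phi\|)$ outside some coset of $V_q[r^6]$. Granting this, let $Z$ be the union of these cosets, so that $\#Z\leq r^{14}$. The $F_R$ transform by distinct characters of $V_q[r]$, and $Z$ is stable under $V_q[r]$. So the $F_R$ remain orthogonal outside $Z$, and (ii) follows.

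In proving the claim we may assume that $\epsilon$ is smaller than a suitable absolute constant, and that $\EE_R|\phi|^2=1$. For functions on $R$, write $\approx$ when the mean square of the difference is $O(\epsilon^2)$, and $\sim$ when this holds up to a constant factor of modulus one. Every $g\in S(r)$ moves $\Phi_1(\phi)$ and $\Phi_2(\phi)$ by at most $2\epsilon\|\phi\|$. Since $S(r)$ is transitive on $R$,
\[\EE_{\xi,\xi'\in R}\big|\beta(\phi(\xi))-\beta(\phi(\xi'))\big|^2\leq4\epsilon^2.\]
Fixing a suitable $\xi'$ and using \eqref{beta}, we get $\phi\approx\psi w$, where $w\in\Hs$ is a unit vector and $\psi:R\to\CC$ has modulus one.

As $\Phi_2$ is Lipschitz, each $g\in S(r)$ moves $\Phi_2(\psi w)$ by $O(\epsilon\|\phi\|)$. In terms of $\psi_g=(g\psi)\overline\psi$, this says that
\[\EE_{\zeta\in rV_q}\big|\EE_{\xi\in R}\,\psi_g(\xi+\zeta)\overline{\psi_g(\xi)}\big|^2\geq1-O(\epsilon^2).\]
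The left side is the sum of the fourth powers of the moduli of the Fourier coefficients of $\psi_g$ on $R$, normalized so that their squares sum to $1$. One of them therefore has modulus $1-O(\epsilon^2)$. Thus there is a character $\chi(g)$ of $rV_q$, viewed as a function on $R$ up to a constant, with
\[g\psi\sim\chi(g)\,\psi.\]
Distinct characters are orthogonal and $\epsilon$ is small, so $\chi(g)$ is unique and $\chi$ is a cocycle.

Now lift $\psi$ to a coset $\xi_0+r\ZZ_\ell^2$, choosing coordinates so that $\xi_0=(1,1)$. The dual of $r\ZZ_\ell^2$ is isomorphic to $L$ as a module, and multiplying $\psi$ by one of its elements changes $\chi$ by the corresponding coboundary. After such a twist, $\chi$ is as in Lemma~\ref{cocycle}. Then $z\psi\sim\psi$, and $u^\pm(s)\psi\sim\psi$ for $s\in r^4\ZZ_\ell$. The constants cancel in the commutators
\[z^{\pm1}u^\pm(s)z^{\mp1}u^\pm(-s)=u^\pm((\alpha^2-1)s),\]
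and $\alpha^2-1$ divides $r^2$ in $\ZZ_\ell$. So $u^\pm(s)\psi\approx\psi$, uniformly for $s\in r^6\ZZ_\ell$.

Both coordinates are units on our coset. Averaging over $s$ therefore averages $\psi$ over classes modulo $r^6$ in the first, or the second, coordinate. Applying both averages and undoing the twist, we find that $\phi$, extended by zero to $\ZZ_\ell^2$, is within relative error $O(\epsilon)$ of a character times a function that is periodic modulo $r^6$. The spectrum of such a product lies in one coset of $L[r^6]$. The claim follows from Parseval's identity.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

We first prove Theorem~\ref{gon}(b), with a saving that will compensate for the dependence on $I$ in Lemma~\ref{kummer}.

\begin{lemma}\label{low}
For all $a\geq0$ and $\gamma\geq1$, we have $\delta_{\ell^a}(\gamma)\ll\gamma I^{-1/7}$.
\end{lemma}

\begin{proof}
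Put $n=\ell^a$, take $N$ divisible by $n$, and suppose that $\delta=\delta_n(\gamma)>0$. Let $\eta>0$ be a small absolute constant, chosen below, and put $\kappa=\eta/(4\pi\gamma)$. On each component $X$ of gonality at most $\gamma$, let $U=\kappa^{1/2}\Pi_X$, where $\Pi_X$ is given by Lemma~\ref{test} with $\nu=\lfloor\kappa\mu(X)\rfloor$ and the target spaces are mutually orthogonal. Let $U=0$ on the other components. Then
\[\int UU^*d\mu\leq1,\qquad m:=\int|U|^2d\mu=\frac{\eta J\delta}{12\gamma},\qquad\Ds(U)\leq\eta m.\]
On each fibre, $|U|^2$ equals $\kappa$ at $\delta$ points and vanishes elsewhere.

In \eqref{decomp}, the sum $\sum_{q'\mid q}U_{q'}$ is the average of $U$ over the fibres of $\Gamma_n\to\Gamma_q$. In particular $|U_q|^2\leq4\kappa$ everywhere. Let $b\geq0$ be least with $\ell^{2(a-b)}\leq\delta$, and put $i_0=28+\lceil14\log_2I\rceil$. We write the divisors of $n$ as $q=\ell^{b+i}$ and distinguish three ranges.

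\vspace{2mm}\noindent\textbf{Case: $i\leq-3$.}
If there are such terms, their sum is the average of $U$ over sets of size $\ell^{2(a-b+3)}>16\delta$. Each set meets the support of $U$ in at most $\delta$ points. By the Cauchy--Schwarz inequality, these terms contribute at most $m/16$ to $m=\sum_q\int|U_q|^2d\mu$.

\vspace{2mm}\noindent\textbf{Case: $-2\leq i<i_0$.}
By \eqref{plain} and Lemma~\ref{mix}(ii),
\[\int|U_q|^2d\mu\ll JI^{-1/6}+\Ds(U_q).\]

\vspace{2mm}\noindent\textbf{Case: $i\geq i_0$.}
Apply Lemma~\ref{key} to the fibres of $F=F_q$, with $r=\ell^{\lfloor i/14\rfloor}$. The set $Z$ has at most $\ell^i$ points, so its preimage in the fibre of $\Gamma_n$ has at most $\ell^i\ell^{2(a-b-i)}\leq\ell^{-i}\delta$ points. Since $|U_q|^2\leq4\kappa$,
\[\|F_y\|^2\leq4\ell^{-i}\kappa\delta+O\big(|\Psi(F_y)|^2\big).\]
Put $\Xi(y)=\Psi(F_y)/\|F_y\|$, or $0$ if $F_y=0$. By Lemma~\ref{key}(i), this is well defined, equivariant and of norm $O(1)$, and $F_y\otimes\Xi(y)$ is an $O(1)$-Lipschitz function of $F_y$ with norm $|\Psi(F_y)|$. By Lemma~\ref{mix}(i), we may apply Lemma~\ref{level} with $\theta\ll r^{-1/6}\ll2^{-i/84}$. We obtain
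\[\int|U_q|^2d\mu\leq4\cdot2^{-i}m+O\big(2^{-i/84}J+\Ds(U_q)\big).\]

\vspace{2mm}
Adding the three cases gives
\[m\leq\frac m8+O\big(i_0I^{-1/6}J+2^{-i_0/84}J+\eta m\big),\]
with an implied constant independent of $\eta$. For $\eta$ small enough, $m\ll JI^{-1/7}$, which is the assertion.
\end{proof}

We now prove Theorem~\ref{main}. Put $\gamma=2B$, and suppose first that $P$ has infinite order. Let $\Delta\ll BI^{-1/7}$ be the bound in Lemma~\ref{low}, and take $r$ as in Lemma~\ref{kummer}. Then $\delta_{\ell^a}(\gamma)\leq\min(\ell^{2a},\Delta)$, and $\delta_{\ell^a}(\gamma)=0$ as soon as $\ell^{2a}>\Delta(\ell^vr^8)^2$. Consequently
\[\sum_{a\geq1}\delta_{\ell^a}(\gamma)\leq\Delta\Big(\frac43+v+8\log_\ell r\Big)\ll BI^{-1/7}(1+v+\log I)\ll(v+1)B.\]

Choose $A\geq1$ with $\delta_{\ell^A}(\gamma)=0$. Consider the components of gonality greater than $\gamma$ of the curves $\Gamma_{\ell^a}$ with $a\leq A$. By (F), applied over their fields of definition, they contain only finitely many points of degree at most $B$ over $k$. Exclude the fibres through these points.

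On any other fibre, let $Q\in\Qs_\ell(t,B)$, with $\ell^aQ=P_t$. If $a\geq A$, then $\ell^{a-A}Q$ is a point of $\Gamma_{\ell^A}$ of degree at most $B$, which is impossible. So $a<A$, and $Q$ lies on a component of gonality at most $\gamma$. Hence $\#\Qs_\ell(t,B)\leq\sum_a\delta_{\ell^a}(\gamma)\ll(v+1)B$.

Finally, suppose that $P$ is torsion, and let $e$ be the prime-to-$\ell$ part of its order. Every $Q\in\Qs_\ell(t,B)$ has order $e$ times a power of $\ell$. Let $b\geq0$ be least with $(e\ell^b)^2>800B$. Each component of the curve of points of exact order $e\ell^b$ on $\Es$ covers $X_1(e\ell^b)$. By (A) and (F), this curve has finitely many points of degree at most $B$. On the fibres that miss them, $\Qs_\ell(t,B)$ is empty if $b=0$, and otherwise lies in $\Es_t[e\ell^{b-1}]$, which has at most $800B$ elements. This completes the proof. \qed

\section{The proofs of Theorems~\ref{sat} and \ref{all}}\label{others}

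\begin{lemma}\label{prime}
Let $\ell\geq13$, and let $X$ be a component of $\Gamma_\ell$ with $d(X)>1$. Then $\gon(X)\geq\ell^2/3072$, and $X$ has genus at least $2$.
\end{lemma}

\begin{proof}
If $\Gamma_\ell$ contains a section, then $X$ covers $X_1(\ell)$, which has genus at least $2$, and we conclude by (A). So assume that the affine monodromy group $G$ has no fixed point. Then $\ell\mid d(X)$, since otherwise the barycentre of the orbit would be fixed. Take $N=\ell$, and let $W$ be the group of translations in $G$, so that $G/W=H$.

Suppose that $H=S$. Then $W\neq0$, since otherwise the lift of $-1$ would be central with a unique fixed point. So $W=\FF_\ell^2$ and $d(X)=\ell^2$, and \eqref{sum} gives $\gon(X)\geq\ell^2/2^{11}$. If $H\neq S$, then $H$ contains at most one subgroup of order $\ell$, because any two generate $S$. In particular $I\geq\ell$, and Burnside's lemma gives
\[\theta_1+\theta_\ell\leq\frac{(\ell^2-1)+(\ell-1)^2+\#H}{\#S}\leq\frac3\ell.\]
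As $d(X)\geq\ell$, the gonality bound again follows from \eqref{sum}.

For the genus, suppose first that $W\neq0$. Then $X$ is a torsor over $X'=X/W$ under the local system $W$. Let $X''\to X'$ be the cover with fibre $W\setminus\{0\}$. An affine permutation has at most as many fixed points as its linear part, and hence, by Burnside's lemma, at most as many cycles. So the Euler characteristics of the smooth completions satisfy $\chi(X)\leq\chi(X')+\chi(X'')$. The natural map $X''\to X_1(\ell)$ identifies $w$ with $-w$, so has degree at least $2$. Thus $\chi(X'')\leq-4$ and $\chi(X)\leq-2$.

If $W=0$, then $G\cong H$ is a proper subgroup of $S$ of order divisible by $\ell$, and so fixes a line. The stabilizer of a point of $X$ has order prime to $\ell$, and therefore fixes a second line. Hence $X$ covers $X_0(\ell^2)$, which has genus at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sat}]
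Subtracting a section from $Q$, we may assume that $\ell Q=P_t$ with $P$ in a finite set of representatives of $\Es(C)/\ell\Es(C)$. By Lemma~\ref{prime}, together with (F) or Faltings's theorem, outside finitely many fibres $Q$ lies on a component of $\Gamma_\ell$ of degree one. If this section is defined over $k$, we are done. Otherwise it differs from a conjugate by a section of order $\ell$. Then $C$ covers $X_1(\ell)$, and itself has only finitely many points of degree at most $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Put $m=m(P)$ and $\gamma=2B$. By (F), we may assume that $\gon(C)\leq\gamma$. The set $\mathcal N$ of $n$ with $\delta_n(\gamma)\neq0$ contains $1$ and is closed under taking divisors. By \eqref{sum}, $\delta_n(\gamma)\leq2^{10}\gamma\tau(n)$. Taking the trace of the generic point of a component $X\subseteq\Gamma_n$ gives $d(X)P\in nE(K)$, so that $n\mid md(X)$. Since $\tau(n)\leq2\sqrt n$, every $n\in\mathcal N$ is at most $x=(2^{11}m\gamma)^2$.

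Let $b$ be the product of the primes $\ell$ at which the monodromy is not all of $\SL_2(\FF_\ell)$. A proper subgroup has index at least $\ell$, so \eqref{sum} with $n=1$ gives $b\leq2^{10}\gamma$. If $\ell\nmid6mb$, then $H_\ell=\SL_2(\ZZ_\ell)$, since for $\ell\geq5$ no proper closed subgroup surjects onto $\SL_2(\FF_\ell)$ \cite[IV.3.4]{Se}. The central element $-1$ then shows that $H^1(H_\ell,L)=0$, and the argument of Lemma~\ref{kummer} gives $W=\ZZ_\ell^2$. So $\Gamma_{\ell^a}$ is irreducible. These covers have coprime degrees for different $\ell$, so $\Gamma_n$ is irreducible whenever $n$ is prime to $6mb$.

Write $n\in\mathcal N$ as $n_1n_2$, where $n_1$ is composed of primes dividing $6mb$ and $n_2$ is prime to $6mb$. Then $n_2^2\leq2^{10}\gamma\tau(n_2)\ll_\epsilon\gamma x^\epsilon$. The number of possible $n_1$ is at most
\[x^\epsilon\prod_{\ell\mid6mb}(1-\ell^{-\epsilon})^{-1}\ll_\epsilon(xmb)^\epsilon.\]
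After renaming $\epsilon$, we obtain
\[\sum_n\delta_n(\gamma)\ll_\epsilon m^\epsilon\gamma^{3/2+\epsilon}.\]
Any $n\notin\mathcal N$ composed of primes in $\Sigma$ has a divisor $\ell n'\notin\mathcal N$ with $\ell\in\Sigma$ and $n'\in\mathcal N$. There are finitely many such divisors, and we conclude by (F), as in Section~\ref{mainproof}.

Now assume (V). It suffices to show that $n$ is bounded outside finitely many fibres, which we do by passing to fibre powers, in the manner of \cite{CHM}. From here on, constants may depend on $k$, $\Es$, $P$ and $B$. Suppose that $n_iQ_i=P_{t_i}$, where the $t_i$ are distinct, the $Q_i$ have bounded degree, and $n_i\to\infty$. After a finite base change, we may assume that $\Es$ is semistable. Let $h$ be a height of degree one on $C$, so that $h(t_i)\to\infty$.

For large $i$, the results of \cite{Si1} show that $P_{t_i}$ has infinite order and canonical height $O(h(t_i))$, and that Weil and canonical heights on $\Es_{t_i}$ differ by $O(h(t_i))$. So the points $Q_i,2Q_i,\ldots,n_iQ_i$ are distinct, and have height $O(h(t_i))$ on $\Es$. They are defined over $k(Q_i)$, whose logarithmic discriminant is bounded linearly by the height of $Q_i$ \cite{Si2}, and hence is at most $c_1h(t_i)$.

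Let $\mathcal X$ be a smooth projective model of the $s$-fold fibre power of $\Es$ over $C$, unchanged over $C^\circ$. The $s$-tuples of the points above are Zariski dense in $\mathcal X$, because $n_i\to\infty$, and they have ample height $O_s(h(t_i))$. Let $\mathcal L$ be the Hodge bundle, of degree $J/12$. A local section of $K_C\otimes\mathcal L^s$ gives a holomorphic form of top degree over $C^\circ$. The Hodge norm grows only logarithmically, so this form is square-integrable near the singular fibres, and extends to $\mathcal X$. Hence $h_{K_{\mathcal X}}\geq(sJ/12-3)h(t_i)-O_s(1)$ at our tuples. Taking $sJ/12>2c_1+4$, and then $\epsilon$ small in (V), gives a contradiction.
\end{proof}

\end{document}
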